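\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\keyword}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}

\title{A frame function on $\R^3$ need not be additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A frame function assigns a value to each direction in space so that all
orthogonal triples have the same sum. Gleason proved that a bounded real frame
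function is a linear function of the projection onto the direction. Unbounded
frame functions arise from additive maps that are not linear. Whether these
are the only ones is a question about the universal group of the lattice of
subspaces.

We answer it in the negative for $\R^3$. Using valuations, we construct a real
frame function that is additive on every great circle, but not on the sphere.
It violates an identity between six projections, and six is the least possible
number. The failure is as large as it can be: on the orbit of almost any
direction under the rational rotations, the values of a frame function can be
prescribed at will.
\end{abstract}

\section{Introduction}

\subsection{The question}

Measure the squared spin of a spin 1 particle along three pairwise orthogonal
directions. Exactly one outcome will be zero. So if $f(x)$ is the probability of
a zero along~$x$, then the values of~$f$ on the three directions add up to one.
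What else does this rule tell us about~$f$?

\begin{dfn}
A \keyword{frame} is a triple of pairwise orthogonal unit vectors in~$\R^3$.
Let $G$ be an abelian group. A function $f\colon S^2\to G$ is a
\keyword{frame function} of \keyword{weight}~$W$ if
\[
  f(x)+f(y)+f(z)=W \qquad\text{for every frame } x,y,z .
\]
\end{dfn}

Such a function satisfies $f(-x)=f(x)$. Frame functions are the same thing as
finitely additive $G$-valued measures on the subspaces of~$\R^3$.

Write $P_x=xx^T$ for the projection onto~$x$. The projections of a frame add up
to the identity matrix~$I$. This gives a supply of examples.

\begin{dfn}
A frame function $f$ is \keyword{additive} on a set $X\subseteq S^2$ if there is a
homomorphism~$\varphi$, from the additive group generated by $\{P_x : x\in X\}$
to~$G$, with $f(x)=\varphi(P_x)$ for all $x\in X$. If $X=S^2$, we simply call $f$
additive.
\end{dfn}

By Gleason's theorem \cite{gleason}, see also \cite{ckm}, a bounded real frame
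function has the form $f(x)=\operatorname{tr}(\rho P_x)$. This is the Born rule.
Boundedness is needed: composing such a function with a discontinuous additive
map $\R\to\R$ produces unbounded frame functions \cite{dvu}. These examples are
still additive. They suggest that Gleason's theorem might consist of an algebraic
statement, followed by the familiar fact that a bounded additive map is linear.
The algebraic statement would be a positive answer to this question:
\begin{center}
\emph{Is every frame function additive?}
\end{center}
In the language of Foulis and Bennett \cite{fb}, it asks whether the universal
group of the lattice of subspaces is the matrix group generated by the
projections.

Earlier results are consistent with a positive answer. Kochen and Specker
\cite{ks} showed that there is no frame function of weight~$1$ with values in
$\{0,1\}\subset\Z$. Navara and Pt\'ak \cite{np} excluded non-constant frame
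functions with values in $\Z/2\Z$ in real dimension at least five, and
Vor\'a\v{c}ek and Navara \cite{vn} did so in dimension three. In infinite
dimension, Dorofeev and Sherstnev proved that real frame functions are
automatically bounded; see \cite{dvu}. Also in infinite dimension, Harding, Jager
and Smith \cite{hjs} proved that the universal group is divisible.

We show that for $\R^3$ the answer is no, already for real values.

\begin{thm}\label{thm:main}
There is a frame function $f\colon S^2\to\Q$ that is additive on every great
circle, but is not additive. Moreover, for almost every $x\in S^2$, every real
function on the orbit $\SO_3(\Q)x$ extends to a real frame function.
\end{thm}

\subsection{Overview}

In Subsection~\ref{sec:identities} we restate the question in terms of identities
between projections, and show that those with at most five terms cannot be
violated. Section~\ref{sec:branches} contains the construction. In
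Section~\ref{sec:six} we apply it to identities with six terms, which gives the
first half of Theorem~\ref{thm:main}. The second half is proved in
Section~\ref{sec:orbit}.

Sorting points by means of a valuation is an old idea. Monsky \cite{monsky} used
it for dissections of the square, Hales and Straus \cite{hs} for colorings of
projective planes, and Godsil and Zaks \cite{gz} for colorings of the rational
sphere. The branches of Section~\ref{sec:branches} correspond to the directions
at a vertex of the tree of a valued field \cite{serre}. We will not need the
tree itself. The only outside input is some textbook algebra, which relies on the
axiom of choice.

\subsection{Forced identities}\label{sec:identities}

\begin{dfn}
An \keyword{identity} is a true equation $\sum_j n_jP_{x_j}=mI$ with finitely
many unit vectors~$x_j$ and with integers $n_j$ and~$m$. It has $\sum_j|n_j|$
\keyword{terms}. A frame function $f$ of weight~$W$ \keyword{respects} the
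identity if $\sum_j n_jf(x_j)=mW$, and \keyword{violates} it otherwise. The
identity is \keyword{forced} if all frame functions, with values in any abelian
group, respect it.
\end{dfn}

The \keyword{universal group}~$U$ is the abelian group with generators
$\mathbf 1$ and $[x]$ for $x\in S^2$, and with a relation $[x]+[y]+[z]=\mathbf 1$
for each frame. Frame functions correspond to homomorphisms on~$U$, and
$x\mapsto[x]$ is itself a frame function. This gives the following.

\begin{fact}\label{fact:forced}
A frame function is additive if and only if it respects all identities. An
identity is forced if and only if $\sum_j n_j[x_j]-m\mathbf 1$ is an integer
combination of the relations of finitely many frames.
\end{fact}

\begin{prop}\label{prop:five}
An identity with at most five terms is forced.
\end{prop}

\begin{proof}
Taking traces gives $\sum_j n_j=3m$. After changing all signs if necessary, there
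are four non-empty cases. Write $P_j$ for~$P_{x_j}$.
\begin{enumerate}
\item Suppose $P_1=P_2$. Then $x_1=\pm x_2$.

\item Suppose $P_1+P_2+P_3=I$. Then the matrix with columns $x_1,x_2,x_3$ is
orthogonal, so these vectors form a frame.

\item Suppose $P_1+P_2=P_3+P_4$. The trace of the square shows that
$|x_1\cdot x_2|=|x_3\cdot x_4|$. Choose signs so that both inner products equal
$c\ge0$. If $c=0$, the two pairs are completed to frames by the same vector. If
$c=1$, all four projections coincide. Otherwise the sum has simple eigenvalues
$1\pm c$, with eigenvectors $x_1\pm x_2$ of lengths $\sqrt{2\pm2c}$. So the sum
determines these two vectors up to sign, and $\{P_1,P_2\}=\{P_3,P_4\}$.

\item Suppose $P_1+P_2+P_3+P_4=I+P_5$. The Gram matrix~$\Gamma$ of
$x_1,\dots,x_4$ has eigenvalues $2,1,1,0$. Hence $\Gamma-I$ is a difference of two
rank one projections, and so
\[
  \Gamma-I=ab^T+ba^T\qquad\text{for some }a,b\in\R^4 .
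\]
Its diagonal is zero, so $a_jb_j=0$ for all~$j$. Therefore the $x_j$ with
$a_j\ne0$ are pairwise orthogonal, and so are those with $a_j=0$. If one of these
two sets has three elements, it is a frame and the remaining projection is~$P_5$.
Otherwise we have two orthogonal pairs. Complete them to frames by $w$ and~$w'$.
Then $P_w+P_{w'}+P_5=I$, so $w,w',x_5$ is a frame as well. The identity follows
from these three frames. \qedhere
\end{enumerate}
\end{proof}

\section{Branches}\label{sec:branches}

A \keyword{valuation ring} of $\C$ is a subring $\OO$ that contains $z$ or $1/z$
for every $z\ne0$. Its non-units form an ideal~$\mm$. We write $\kappa=\OO/\mm$ for
the residue field and $\bar z$ for the residue of $z\in\OO$. A bar never denotes
complex conjugation. Note that $z^2\in\OO$ implies $z\in\OO$. In particular,
square roots of units are units.

\begin{fact}[{\cite[Corollary 5.22]{am}}]\label{fact:val}
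Let $R$ be a subring of $\C$ and suppose $s\in\C$ is not integral over~$R$. Then
some valuation ring of $\C$ contains $R$ but not~$s$.
\end{fact}

If $R$ is a field, the hypothesis says that $s$ is transcendental over~$R$. In
that case $R$ embeds in~$\kappa$, and we identify it with its image.

For the rest of this section, fix a valuation ring~$\OO$. On both $\C^3$ and
$\kappa^3$ we use the bilinear form $x\cdot y=x_1y_1+x_2y_2+x_3y_3$.

\begin{dfn}
A point $x\in S^2$ is \keyword{integral} if $x\in\OO^3$. If $x$ is not integral,
write $x=\lambda u$ with $u\in\OO^3$ and $\bar u\ne0$. The \keyword{branch}~$b(x)$
of $x$ is the line spanned by $\bar u$ in~$\kappa^3$.
\end{dfn}

To find such a $\lambda$, take a coordinate of $x$ by which the other two are
divisible in~$\OO$. Any two choices of $\lambda$ differ by a unit, so $b(x)$ is
well defined. As $x$ is not integral, we have $1/\lambda\in\mm$.

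The next lemma is where the dimension matters.

\begin{lem}\label{lem:branch}
Two orthogonal points that are not integral have the same branch.
\end{lem}

\begin{proof}
Write them as $\lambda u$ and $\mu v$, as in the definition. Then
\[
  u\cdot u=\lambda^{-2}\in\mm,\qquad v\cdot v=\mu^{-2}\in\mm,\qquad u\cdot v=0 .
\]
So the span $L$ of $\bar u$ and $\bar v$ satisfies $L\subseteq L^\perp$. The form on
$\kappa^3$ is non-degenerate, so $\dim L+\dim L^\perp=3$. Hence $\dim L=1$.
\end{proof}

Thus no frame meets two branches. This allows us to use a different additive map
on each branch. Write $\Sym(R)$ for the additive group of symmetric $3\times3$
matrices over a ring~$R$.

\begin{prop}\label{prop:glue}
For each line $b$ in $\kappa^3$, choose a homomorphism
$\varphi_b\colon\Sym(\C)\to G$ that vanishes on $\Sym(\OO)$. Then
\begin{equation}\label{eq:f}
  f(x)=\begin{cases}
    0 & \text{if $x$ is integral,}\\
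    \varphi_{b(x)}(P_x) & \text{otherwise}
  \end{cases}
\end{equation}
is a frame function of weight zero.
\end{prop}

\begin{proof}
Let $x,y,z$ be a frame. By Lemma~\ref{lem:branch}, there is a line $b$ that is
the branch of each of its non-integral members. The projection of an integral
member lies in $\Sym(\OO)$, where $\varphi_b$ vanishes. Therefore
\[
  f(x)+f(y)+f(z)=\varphi_b(P_x+P_y+P_z)=\varphi_b(I)=0. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:free}
Let $X$ be a set of non-integral points with pairwise distinct branches.
\begin{enumerate}
\item If $\Q\subseteq\OO$, then every function from $X$ to a $\Q$-vector space
extends to a frame function of the form~\eqref{eq:f}.
\item For any $\OO$ and any $x\in X$, there is a frame function with values in
$\Q/\Z$ that is non-zero at $x$ and zero on the rest of~$X$.
\end{enumerate}
\end{cor}

\begin{proof}
If $x\in X$, some coordinate of $x$ lies outside~$\OO$, and so does its square.
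Hence $P_x$ is non-zero in the group $\Sym(\C)/\Sym(\OO)$.

If $\Q\subseteq\OO$, this group is a $\Q$-vector space. So $\varphi_{b(x)}$ can be
chosen to take any given value at~$P_x$. These choices are independent, since the
branches are distinct.

For the second claim, recall that homomorphisms to $\Q/\Z$ separate the elements
of any abelian group. Choose $\varphi_{b(x)}$ with $\varphi_{b(x)}(P_x)\ne0$, and
let all other $\varphi_b$ be zero.
\end{proof}

No single plane reveals that these functions were pieced together.

\begin{prop}\label{prop:circles}
If $\Q\subseteq\OO$, the function \eqref{eq:f} is additive on every great circle.
\end{prop}

\begin{proof}
Consider the great circle orthogonal to $w\in S^2$. If $w$ is not integral, then
$f(x)=\varphi_{b(w)}(P_x)$ on the whole circle, by Lemma~\ref{lem:branch}.

Suppose $w$ is integral. As $\bar w\cdot\bar w=1$, the plane $\bar w^\perp$ is
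non-degenerate. So it contains a vector $\bar a_0$ with
$\bar a_0\cdot\bar a_0\ne0$, where $a_0\in\OO^3$. Normalizing $a_0-(a_0\cdot w)w$
gives an $a\in\OO^3$ with $a\cdot a=1$ and $a\cdot w=0$. Put
\[
  p=a+i\,(w\times a),\qquad q=a-i\,(w\times a).
\]
These vectors lie in $\OO^3$ and span the complex plane orthogonal to~$w$. They
satisfy $p\cdot p=q\cdot q=0$ and $p\cdot q=2$.

A point of the circle can be written as $x=\alpha p+\beta q$ with $4\alpha\beta=1$.
Hence
\[
  P_x\equiv\alpha^2pp^T+\beta^2qq^T \pmod{\Sym(\OO)} .
\]
If $\alpha,\beta\in\OO$, then $x$ is integral. If $\alpha\notin\OO$, then
$\beta\in\mm$ and $b(x)=\kappa\bar p$. If $\beta\notin\OO$, then $\alpha\in\mm$ and
$b(x)=\kappa\bar q$. In all three cases
\[
  f(x)=\varphi_{\kappa\bar p}(\alpha^2pp^T)+\varphi_{\kappa\bar q}(\beta^2qq^T).
\]
This is additive in $P_x$, because $\alpha^2=\frac14q^TP_xq$ and
$\beta^2=\frac14p^TP_xp$.
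\end{proof}

\section{Identities with six terms}\label{sec:six}

\subsection{The hexagon}

We begin with an example that can be drawn. For $0<s<1$, the points
\[
  x(s,\theta)=\bigl(\sqrt{1-s}\,\cos\theta,\ \sqrt{1-s}\,\sin\theta,\ \sqrt s\bigr)
\]
form a circle of latitude. Let $x_j=x(s,j\pi/3)$ be the vertices of a regular
hexagon on it. The entries of $P_{x(s,\theta)}$ are trigonometric polynomials in
$\theta$ of degree at most two. Therefore
\begin{equation}\label{eq:hex}
  P_{x_0}+P_{x_2}+P_{x_4}=P_{x_1}+P_{x_3}+P_{x_5}.
\end{equation}
We call this the \keyword{hexagon identity at~$s$}.

\begin{prop}\label{prop:hex}
If $s$ is transcendental, the hexagon identity at $s$ is violated by a frame
function with values in $\Q$ that is additive on every great circle. If $s$ is
not integral over $\Z[1/6]$, the identity is violated by a frame function with
values in~$\Q/\Z$.
\end{prop}

\begin{proof}
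Apply Fact~\ref{fact:val} with $R=\Q$ in the first case and $R=\Z[1/6]$ in the
second. Then $\sqrt s\notin\OO$ and
\[
  x_j=\sqrt s\,\bigl(r\cos(j\pi/3),\ r\sin(j\pi/3),\ 1\bigr),
  \qquad r^2=1/s-1 .
\]
Here $r$ is a unit, since $1/s\in\mm$. The sines and cosines lie in~$\OO$.

Two distinct vertices of the planar unit hexagon have squared distance $1$, $3$
or~$4$. These numbers are units, so the six vertices remain distinct
modulo~$\mm$. Hence $x_0,\dots,x_5$ have distinct branches. By
Corollary~\ref{cor:free}, there is a frame function that is non-zero at $x_0$ and
zero at the other five points. In the first case Proposition~\ref{prop:circles}
applies to it.
\end{proof}

This proves the first half of Theorem~\ref{thm:main}. By
Proposition~\ref{prop:five}, no shorter identity could have been used.

\begin{exa}
For $s=1/5$ the hexagon consists of the directions $(\pm2,0,1)$ and
$(\pm1,\pm\sqrt3,1)$. So \eqref{eq:hex} is not forced for these six directions.
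\end{exa}

Some arithmetic condition on $s$ is unavoidable.

\begin{prop}\label{prop:dense}
The hexagon identity is forced for a dense set of $s\in(0,1)$.
\end{prop}

\begin{proof}
For a frame function $f$ of weight~$W$, put
\[
  \sigma_s(\theta)=\sum_{j=0}^2 f\bigl(x(s,\theta+2\pi j/3)\bigr).
\]
This function has period $2\pi/3$. Call $s$ \emph{good} if, for every~$f$, it
also has period~$\pi$. At a good $s$ the hexagon identity is forced.

Let $A,B,C$ be the angles of an acute triangle, and put
\[
  s_1=\cot B\cot C,\qquad s_2=\cot A\cot C,\qquad s_3=\cot A\cot B .
\]
Then $s_1/(1-s_1)=\cos B\cos C/\cos A$, and similarly for $s_2$ and~$s_3$. Two
points $x(s,\theta)$ and $x(s',\theta')$ are orthogonal precisely when
\[
  \cos(\theta-\theta')=-\sqrt{\frac{s}{1-s}\cdot\frac{s'}{1-s'}} .
\]
It follows that, for either choice of sign, the points
\[
  x(s_1,\theta),\qquad x\bigl(s_2,\theta\pm(\pi-C)\bigr),\qquad
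  x\bigl(s_3,\theta\mp(\pi-B)\bigr)
\]
form a frame. Summing over three rotated copies, we find
\[
  \sigma_{s_1}(\theta)+\sigma_{s_2}\bigl(\theta\pm(\pi-C)\bigr)
  +\sigma_{s_3}\bigl(\theta\mp(\pi-B)\bigr)=3W .
\]

Now take $C=\pi/3$. Then the middle term does not depend on the sign, so neither
does the last. That is, $\sigma_{s_3}$ has period~$2B$. If $B=a\pi/2^k$ with $a$
odd and $k\ge1$, it has period $a\pi$ and hence period~$\pi$. Such $B$ are dense
in the available range $(\pi/6,\pi/2)$. On this range the continuous function
$s_3=\cot B\cot(2\pi/3-B)$ takes every value in $(0,1/3]$. So the good values are
dense in $(0,1/3)$.

Finally, suppose $s$ and $s'$ are good and $s+s'<1$. There is an orthogonal
matrix with last row $(\sqrt s,\sqrt{s'},\sqrt{1-s-s'})$. Its columns and their
rotations about the third axis show that $\sigma_{1-s-s'}$ equals $3W$ minus a
shift of $\sigma_s$ and a shift of~$\sigma_{s'}$. So $1-s-s'$ is good, and the
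good values are dense in $(1/3,1)$ too.
\end{proof}

The two propositions have a consequence for ordinary probabilities. A
\keyword{state} on a finite set $S\subset S^2$ is a function $S\to[0,1]$ that
agrees on antipodal points, sums to at most $1$ on orthogonal pairs, and sums to
$1$ on frames. Pitowsky \cite{pit} obtained finite versions of Gleason's theorem
by compactness. By such an argument, the states on a large enough finite set obey
a given identity up to any prescribed error. Whether the error can be made zero
depends on the arithmetic of the directions.

\begin{cor}
For a dense set of $s$, there is a finite set containing the hexagon on which
every state $p$ satisfies $\sum_j(-1)^jp(x_j)=0$. For transcendental $s$ there is
no such set.
\end{cor}

\begin{proof}
For the first claim, combine Proposition~\ref{prop:dense} with
Fact~\ref{fact:forced}. For the second, let $f$ be the rational frame function of
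weight zero from Proposition~\ref{prop:hex}. On any finite set,
$1/3+\varepsilon f$ is a state for all sufficiently small $\varepsilon>0$.
\end{proof}

\subsection{Two triples with the same sum}

The hexagon is typical. Consider any identity
\begin{equation}\label{eq:six}
  P_{x_1}+P_{x_2}+P_{x_3}=P_{x_4}+P_{x_5}+P_{x_6}
\end{equation}
between six distinct projections whose common sum $M$ is invertible. In physical
terms, these are two equally weighted ensembles with the same density
matrix~$M/3$.

Put $u_j=M^{-1/2}x_j$. The sum of $u_ju_j^T$ over either triple is~$I$, so both
triples of $u_j$'s are frames. Furthermore $u_j^T(M-I)u_j=0$. For $0\le t\le1$,
define
\[
  M_t=I+t(M-I),\qquad x_j(t)=M_t^{1/2}u_j .
\]
The $x_j(t)$ are unit vectors, and the projections of either triple add up
to~$M_t$. So \eqref{eq:six} is the member $t=1$ of a family of identities.

\begin{prop}
If $1$ is an eigenvalue of $M$, every member of this family is forced. Otherwise,
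all but countably many members are violated by frame functions with values
in~$\Q$.
\end{prop}

\begin{proof}
Suppose $1$ is an eigenvalue of $M$, and hence of~$M_t$. The Gram matrix $\Gamma$
of either triple has the same eigenvalues as~$M_t$. So
\[
  0=\det(\Gamma-I)=2\,\Gamma_{12}\Gamma_{13}\Gamma_{23},
\]
and each triple contains an orthogonal pair. Completing these pairs to frames
reduces the identity to one with at most four terms. That one is forced by
Proposition~\ref{prop:five}.

Suppose $1$ is not an eigenvalue. After a rotation, $M-I$ is diagonal, with
non-zero entries $d_1,d_2,d_3$. Let $k$ be the countable field generated by the
$d_i$ and the coordinates of the~$u_j$. Let $t$ be transcendental over~$k$, and
choose $\OO\supseteq k$ with $t\notin\OO$. Then
\[
  x_j(t)=\sqrt t\,Du_j,\qquad
  D=\operatorname{diag}\bigl(\sqrt{d_i+1/t}\,\bigr)_{i=1,2,3}.
\]
The diagonal entries of $D$ are units, so $\bar D$ is invertible. The vectors
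$u_j\in k^3$ are pairwise non-proportional. Hence the points $x_j(t)$ are
non-integral, and their branches $\kappa\bar Du_j$ are distinct. Now apply
Corollary~\ref{cor:free}.
\end{proof}

\section{An orbit without constraints}\label{sec:orbit}

So far we have placed six points on different branches. The same can be done for a
whole orbit.

\begin{prop}\label{prop:orbit}
Let $k$ be a subfield of $\R$. Suppose the first two coordinates $\xi,\eta$ of
$x\in S^2$ are algebraically independent over~$k$. Then for every function
$F\colon\SO_3(k)\to\R$ there is a real frame function $f$ of weight zero with
\[
  f(gx)=F(g)\qquad\text{for all }g\in\SO_3(k).
\]
\end{prop}

\begin{proof}
Put $v=\eta/\xi$. Then $v$ is transcendental over $k$, and $\xi$ is transcendental
over~$k(v)$. Choose $\OO\supseteq k(v)$ with $\xi\notin\OO$. We have
$x=\xi\,(1,v,w)$ with $w^2=\xi^{-2}-1-v^2\in\OO$. So $x$ is not integral, and its
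branch is the point $(1:v:\bar w)$ of the conic $X^2+Y^2+Z^2=0$. This point is not
algebraic over~$k$.

A matrix $g\in\SO_3(k)$ is invertible over $\OO$. Hence $gx$ is not integral and
$b(gx)=g\,b(x)$. By Corollary~\ref{cor:free}, it suffices to show that no $g\ne I$
fixes~$b(x)$.

Such a $g$ is not a scalar matrix. Its eigenspaces therefore give projective
points and lines, all defined over the algebraic closure of~$k$. The conic is
non-degenerate, so a line meets it in at most two points. Thus every fixed point
of $g$ on the conic is algebraic over~$k$, and $b(x)$ is not among them.
\end{proof}

For $k=\Q$, the hypothesis fails only on a countable union of null sets. This
completes the proof of Theorem~\ref{thm:main}.

One might hope to repair additivity by allowing terms of higher degree. A
\keyword{generalized polynomial} on $\R^3$ is a finite sum of functions
$\Phi(x,\dots,x)$, where $\Phi$ is real valued and additive in each argument.

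\begin{cor}
There is a real frame function that is not the restriction of a generalized
polynomial.
\end{cor}

\begin{proof}
If $f$ is a generalized polynomial, then $f(gx)$ is an ordinary polynomial in the
entries of $g\in\SO_3(\Q)$. In particular it is continuous in~$g$. The identity
matrix is not isolated in $\SO_3(\Q)$. Take its indicator function for $F$ in
Proposition~\ref{prop:orbit}.
\end{proof}

We can also measure how far the universal group is from a group of matrices. Note
that $U$ has cardinality~$2^{\aleph_0}$.

\begin{cor}
The kernel of the homomorphism $U\to\Sym(\R)$ given by $[x]\mapsto P_x$ contains a
free abelian group of rank~$2^{\aleph_0}$.
\end{cor}

\begin{proof}
Choose $x$ with $\xi,\eta$ algebraically independent over~$\Q$. Extend $\xi,\eta$
to a transcendence basis of~$\R$, and let $k$ be generated by its other members.
Then $\SO_3(k)$ has cardinality $2^{\aleph_0}$, and so it has that many cosets
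$\SO_3(\Q)g$.

For each coset, the infinitely many matrices $hP_{gx}h^T$ with $h\in\SO_3(\Q)$
span a finite-dimensional $\Q$-vector space. Choose a non-trivial integer relation
between them. It defines an element of the kernel. By
Proposition~\ref{prop:orbit}, the elements $[gx]$ with $g\in\SO_3(k)$ are linearly
independent in~$U$. The chosen relations have disjoint supports, so they are
linearly independent as well.
\end{proof}

\section{Conclusion and future research}

In $\R^3$, the boundedness in Gleason's theorem does more than exclude
discontinuous additive maps. Without it, a frame function can distinguish two
triples of directions with the same sum of projections, and it can take arbitrary
values on the rational orbit of almost any point.

We have not described all frame functions. Proposition~\ref{prop:glue} gives
obstructions to an identity being forced, much as the Dehn invariant obstructs
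scissors congruence. Are there others? In particular, our real valued examples
vanish on points with algebraic coordinates. We do not know whether every real
frame function is additive on those points.

The construction gives no examples with values in a finite group, because
$\Sym(\C)/\Sym(\OO)$ is divisible. So it leaves open whether the theorem of
Vor\'a\v{c}ek and Navara extends to $\Z/p\Z$ for odd primes~$p$.

Finally, Lemma~\ref{lem:branch} rests on the fact that a non-degenerate conic
contains no line. Quadrics of higher dimension over $\kappa$ do contain lines, and
we make no claim about other real or complex Hilbert spaces.

\end{document}
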